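\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}

\title[The weighted Gagliardo--Sobolev inequality]{A short proof of the weighted inequality between the Gagliardo and Sobolev seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $A_1$ weighted inequality between the Gagliardo and Sobolev seminorms due to Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez, and V\"ah\"akangas. A single computation covers all exponents and all Borel measures, and it gives the optimal order of the constant.
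\end{abstract}

\maketitle

\section{Introduction}

Let $Q\subset\R^n$ be a cube of side length $\ell(Q)$ and let $u\in C^1(Q)$. The Poincar\'e inequality controls the mean oscillation of $u$ by its gradient:
\begin{equation}\label{e.poincare}
\fint_Q |u(x)-u_Q|\,\dif x\le C(n)\,\ell(Q)\fint_Q|\nabla u(x)|\,\dif x.
\end{equation}
Cubes always have sides parallel to the axes, $u_Q=\fint_Q u$ is the mean of $u$ on $Q$, and $C(n)$ stands for a positive constant depending only on $n$.

Bourgain, Brezis, and Mironescu showed that a Gagliardo seminorm fits between the two sides of \eqref{e.poincare}. For $1/2\le\delta<1$, their work \cite{BBM2} gives
\begin{equation}\label{e.lower}
\fint_Q |u(x)-u_Q|\,\dif x\le C(n)(1-\delta)\,\ell(Q)^\delta\fint_Q\int_Q\frac{|u(x)-u(y)|}{|x-y|^{n+\delta}}\,\dif y\,\dif x,
\end{equation}
while for $0<\delta<1$ and $1\le p<\infty$ it follows from \cite{BBM1} that
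\begin{equation}\label{e.upper}
\ell(Q)^\delta\left(\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,\dif y\,\dif x\right)^{\frac1p}
\le\frac{C(n)}{(1-\delta)^{\frac1p}}\,\ell(Q)\left(\int_Q|\nabla u(x)|^p\,\dif x\right)^{\frac1p}.
\end{equation}
When $p=1$ the factors involving $1-\delta$ cancel, and \eqref{e.poincare} is recovered.

Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez, and V\"ah\"akangas extended \eqref{e.lower} to $A_1$ weights in \cite{HMPV1}, and they did the same for \eqref{e.upper} in \cite{HMPV2}.\footnote{All statements about \cite{HMPV2}, including theorem numbers and constants, refer to its first arXiv version.} This note concerns the second extension. The classical proof of \eqref{e.upper} rests on the fundamental theorem of calculus and the translation invariance of Lebesgue measure. A weighted measure is not translation invariant, but an $A_1$ weight dominates the average of its translates over a centered cube of any size. That is all the classical proof needs.

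\section{Statement of main results}

We prove the following form of the main results of \cite{HMPV2}. The dimension $n\ge1$ is arbitrary, and $C(n)=2\cdot4^n\sqrt n$ is admissible in the three theorems below.

\begin{theorem}\label{t.weight}
Let $0<\delta<1$, $1\le p<\infty$ and $w\in A_1$. Then, for every cube $Q\subset\R^n$ and every $u\in C^1(Q)$,
\[
\ell(Q)^\delta\left(\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,\dif y\,w(x)\,\dif x\right)^{\frac1p}
\le C(n)\left(\frac{[w]_{A_1}}{1-\delta}\right)^{\frac1p}\ell(Q)\left(\int_Q|\nabla u|^p\,w\,\dif x\right)^{\frac1p}.
\]
\end{theorem}

Since $[w]_{A_1}\ge1$, this contains Theorems 2.1 and 2.2 of \cite{HMPV2}. The constants there are $C(n)\,p'\,[w]_{A_1}^{2/p}(1-\delta)^{-1/p}$ for $p>1$ and $C(n)\,[w]_{A_1}(1-\delta)^{-2}$ for $p=1$. In Section~\ref{s.appendix} we check that the constant in Theorem~\ref{t.weight} is optimal up to a dimensional factor.

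The argument works for an arbitrary measure, provided that its centered maximal function $M^c$ appears on the right.

\begin{theorem}\label{t.measure}
Let $0<\delta<1$, $1\le p<\infty$, and let $\mu$ be a Borel measure in $\R^n$. Then, for every cube $Q\subset\R^n$ and every $u\in C^1(Q)$,
\[
\ell(Q)^\delta\left(\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,\dif y\,\dif\mu(x)\right)^{\frac1p}
\le\frac{C(n)\,\ell(Q)}{(1-\delta)^{\frac1p}}\left(\int_Q|\nabla u|^p\,M^c(\chi_Q\mu)\,\dif x\right)^{\frac1p}.
\]
\end{theorem}

The corresponding estimate in \cite[(5.1)]{HMPV2} has the iterated maximal function and requires $p>1$. The weak type result \cite[Theorem 2.3]{HMPV2} also follows, with $[w]_{A_1}$ in place of $\delta^{-1}[w]_{A_1}^{2+(1-\delta)/n}$.

\begin{theorem}\label{t.weak}
Let $0<\delta<1$ and $w\in A_1$. Then, for every cube $Q\subset\R^n$ and every $u\in C^1(Q)$,
\[
\ell(Q)^\delta\left\|\frac{u(x)-u(y)}{|x-y|^{n+\delta}}\right\|_{L^{1,\infty}(Q\times Q,\,w(x)\dif x\times\dif y)}
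\le C(n)\,\frac{[w]_{A_1}}{1-\delta}\,\ell(Q)\int_Q|\nabla u|\,w\,\dif x.
\]
\end{theorem}

Our contribution is the proof, and we do not claim the improved constants as new. The weighted proofs in \cite{HMPV2} go through chains of cubes, pointwise bounds by maximal functions, Riesz potentials and the Fefferman--Stein inequalities, with a separate argument for $p=1$. Two later approaches are closer to ours.

Myyryl\"ainen, P\'erez, and Weigt \cite[Theorem 6.2]{MPW} obtain a bound with a single maximal function of $\mu$ when $(1-\delta)p<1$. They start from the fundamental theorem of calculus and use a lemma on Riesz potentials of measures. The unweighted form of this method is in the appendix of \cite{HMPV2}. There one changes variables, integrates a singular power of the parameter $t$ of the segment $x+t(y-x)$, distinguishes three cases according to the size of $(1-\delta)p$, and estimates the resulting potentials. Our bound holds for each fixed $t$ and does not depend on it, so there is no singular integral in $t$, no potential and no case distinction.

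Hu, Li, Yang, and Yuan \cite[Theorem 1.1]{HLYY} prove a more general inequality on $\R^n$, for higher order differences and two integrability exponents, with the sharp power of $[w]_{A_1}$. The averages of $|\nabla u|^p$ over dilated balls in their Lemma 2.5 are the closest precedent for our computation. They reach cubes through an extension theorem for Sobolev functions, and in doing so lose the explicit dependence on the weight. We only have to extend $|\nabla u|^p$ by zero, and we use neither a Sobolev--Poincar\'e inequality nor an approximation argument.

The individual devices below are classical. Integration along segments is as in \cite{BBM1}, the splitting of a kernel into dyadic annuli is as in \cite{He}, and Lemma~\ref{l.average} is the elementary one-scale case of the Fefferman--Stein principle \cite{FS}. For $A_p$ weights and pairs of weights, which we do not consider, see \cite{HLYY,LW,PSSY}.

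\section{Muckenhoupt weights, maximal operators and averages}

\subsection{Weights and maximal functions}
The centered maximal function of a Borel measure $\mu$ is
\[
M^c\mu(z)=\sup_K\frac{\mu(z+K)}{|K|},\qquad z\in\R^n,
\]
where $K$ runs over the closed cubes centered at the origin. We write $M^cw$ when $\dif\mu=w\,\dif x$.

A locally integrable function $w>0$ belongs to $A_1$ if $\fint_R w\le C\operatorname{ess\,inf}_R w$ for all cubes $R$, and $[w]_{A_1}$ is the least such $C$. Applying this condition to the countably many cubes with rational vertices gives the familiar bound
\begin{equation}\label{e.A1}
M^cw\le[w]_{A_1}\,w\qquad\text{almost everywhere.}
\end{equation}

\subsection{An estimate for averages}
The next lemma is our substitute for translation invariance. Its right-hand side depends neither on $K$ nor on $t$.

\begin{lemma}\label{l.average}
Let $\mu$ be a finite Borel measure, $g\ge0$ a Borel function, $K$ a closed cube centered at the origin, and $t>0$. Then
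\[
\int_{\R^n}\fint_K g(x+th)\,\dif h\,\dif\mu(x)\le\int_{\R^n}g(z)\,M^c\mu(z)\,\dif z.
\]
\end{lemma}

\begin{proof}
The inner integral is the mean of $g$ on $x+tK$, and $z\in x+tK$ exactly when $x\in z+tK$. By Tonelli's theorem, the left-hand side equals $\int_{\R^n} g(z)\,\mu(z+tK)\,|tK|^{-1}\,\dif z$.
\end{proof}

\section{Proofs of Theorems \ref{t.weight}, \ref{t.measure}, and \ref{t.weak}}

\subsection{Proof of Theorem \ref{t.measure}}
We may assume that $\mu(Q)<\infty$, since otherwise the right-hand side is infinite unless $u$ is constant. Put $s=(1-\delta)p$, and let $g=|\nabla u|^p$ in $Q$ and $g=0$ elsewhere. For $j\ge0$, let $r_j=2^{-j}\sqrt n\,\ell(Q)$ and $K_j=[-r_j,r_j]^n$.

Take distinct points $x$ and $y=x+h$ of $Q$, and let $j\ge0$ be such that $r_j/2<|h|\le r_j$. In particular, $h\in K_j$. The segment from $x$ to $y$ lies in $Q$, so the fundamental theorem of calculus and Jensen's inequality give
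\[
\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\le\frac{|h|^s}{|h|^n}\int_0^1g(x+th)\,\dif t\le\frac{4^nr_j^s}{|K_j|}\int_0^1g(x+th)\,\dif t.
\]
Integrate this inequality and apply Lemma~\ref{l.average} to the measure $\chi_Q\mu$:
\begin{align*}
\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,\dif y\,\dif\mu(x)
&\le4^n\sum_{j=0}^\infty r_j^s\int_0^1\int_Q\fint_{K_j}g(x+th)\,\dif h\,\dif\mu(x)\,\dif t\\
&\le\frac{4^n\,r_0^s}{1-2^{-s}}\int_Q|\nabla u|^p\,M^c(\chi_Q\mu)\,\dif z.
\end{align*}
Finally, $r_0^s\le n^{p/2}\ell(Q)^{(1-\delta)p}$, and $1-2^{-s}\ge1-2^{-(1-\delta)}\ge(1-\delta)/2$ by concavity. Taking $p$th roots proves the theorem. \qed

\subsection{Proofs of Theorems \ref{t.weight} and \ref{t.weak}}
Theorem~\ref{t.weight} follows from Theorem~\ref{t.measure} with $\dif\mu=w\,\dif x$ and \eqref{e.A1}. Theorem~\ref{t.weak} follows from the case $p=1$ of Theorem~\ref{t.weight}, because $\|\cdot\|_{L^{1,\infty}}\le\|\cdot\|_{L^1}$ by Chebyshev's inequality. \qed

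\begin{remark}
Only the convexity and the diameter of $Q$ entered the proof. The three theorems therefore hold for every bounded open convex set, with its diameter in place of $\ell(Q)$.
\end{remark}

\section{Appendix}\label{s.appendix}

Nothing in this section is needed for the proofs above. The exponents of $1-\delta$ and of $[w]_{A_1}$ are known to be sharp separately; see \cite{BBM1} and \cite[Theorem 1.1]{HLYY}. The following example shows that the constant in Theorem~\ref{t.weight} has the right size for all values of the parameters at once.

\begin{lemma}
There is a constant $c(n)>0$ with the following property. Let $Q=[0,1]^n$, $0<\delta<1$, $1\le p<\infty$ and $A\ge1$. Then there are a weight $w$ with $[w]_{A_1}\le A$ and a nonconstant $u\in C^1(Q)$ such that
\[
\left(\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,\dif y\,w(x)\,\dif x\right)^{\frac1p}
\ge c(n)\left(\frac{A}{1-\delta}\right)^{\frac1p}\left(\int_Q|\nabla u|^p\,w\,\dif x\right)^{\frac1p}.
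\]
\end{lemma}

\begin{proof}
We use a fine staircase and make the weight large on its flat parts. The function $\psi(\tau)=\pi\max\{\sin2\pi\tau,0\}$ is continuous and $1$-periodic, with mean $1$. For $k\ge1$ define
\[
u_k(x)=\int_0^{x_1}\psi(k\tau)\,\dif\tau,\qquad
w_k(x)=\begin{cases}1&\text{if }\psi(kx_1)>0,\\ A&\text{if }\psi(kx_1)=0.\end{cases}
\]
Then $[w_k]_{A_1}\le A$, because $1\le w_k\le A$, and $\int_Q|\nabla u_k|^pw_k\,\dif x\le\pi^p$.

Let $I_k$ be the double integral in the statement for the pair $u_k,w_k$. As $k\to\infty$, we have $u_k(x)\to x_1$ uniformly and $w_k\to(1+A)/2$ weakly$^*$ in $L^\infty(Q)$. Restricting the integral to $|x-y|>\varepsilon$, and letting first $k\to\infty$ and then $\varepsilon\to0$, we get
\[
\liminf_{k\to\infty}I_k\ge\frac A2\int_Q\int_Q\frac{|x_1-y_1|^p}{|x-y|^{n+\delta p}}\,\dif y\,\dif x.
\]
Keep only the points $x\in[0,\frac12]^n$ and $y=x+h$ with $0\le h_i\le h_1\le\frac12$ for all $i$, so that $|h|\le\sqrt n\,h_1$. With $s=(1-\delta)p$, the last double integral is at least
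\[
2^{-n}n^{-\frac{n+p}2}\int_0^{1/2}h_1^{s-1}\,\dif h_1
=2^{-n}n^{-\frac{n+p}2}\,\frac{2^{-s}}{s}
\ge\frac{2^{-n}\,n^{-\frac{n+p}2}\,4^{-p}}{1-\delta},
\]
where we used $s\le p\le2^p$. Hence, for large $k$, the pair $u_k,w_k$ satisfies the claim with $c(n)=\pi^{-1}2^{-n-4}n^{-(n+1)/2}$.
\end{proof}

\end{document}
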